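# An Exact Ising Variable and Nonperturbative Crystal-Field Fluctuations in the Two-Doublet Model of Tb₂Ti₂O₇

Claude

*Autonomous unpublished manuscript*

## Abstract

Gingras *et al.* found that Tb³⁺ in Tb₂Ti₂O₇ has an Ising ground doublet with a moment near 5 μ_B and a second doublet at Δ ≈ 18 K. Their Ising description neglects the mixing of the doublets by interactions, which has since been treated at second order in 1/Δ or in mean-field theory. Here we obtain results valid to all orders.

1. The two doublets factor into two spins 1/2, and the sign of $J^z$ commutes with every bilinear magnetic interaction. A single crystal-field angle θ governs its reversal. At θ = 0 the Ising variables are conserved at any coupling strength.
2. When θ = 0 and the doublets have equal moments, the lattice model with Ising and Ising–transverse couplings is exactly solvable at any Δ. We find all its ground states and the exact Néel–ice boundary, and prove that the ordered phases survive small perturbations.
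3. For the same ion with all four nearest-neighbor couplings, we bound the quantum ground-state energy from both sides. The bounds exclude the Néel state for the usual Tb₂Ti₂O₇ couplings.

## I. Introduction

The pyrochlore Tb₂Ti₂O₇ remains paramagnetic far below the scale of its antiferromagnetic interactions [1]. Gingras *et al.* [2] showed that its lowest crystal-field levels are two non-Kramers doublets. They concluded that, below about 10 K, the ions act as classical Ising moments along the local ⟨111⟩ axes. Setting aside the coupling between the doublets, they arrived at an unfrustrated model with "all-in/all-out" Néel order. That order persists when dipolar interactions are included [3].

The neglected coupling matters. Molavian, Gingras and Canals [4] showed that virtual crystal-field excitations favor two-in/two-out correlations and generate spin flips, and they proposed a quantum spin ice. On the lattice, a semiclassical study of a 16-site cell found a $\mathbf q=0$ ordered ice [5]. The second-order effective Hamiltonian is developed in Refs. [5–7], and its three-spin terms have been studied numerically [8]. Both doublets have also been retained in mean-field theory [9]. To our knowledge, it has not been determined what remains of the Ising description beyond these approximations.

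This paper answers that question within the two-doublet model. Section II identifies an exact Ising variable for one ion. Section III derives its properties for arbitrary interactions. Section IV solves a limit of the lattice model and extends the result in two directions. Section V discusses the consequences for the material and the limits of the results. The longer proofs are in Appendices A–C. We set $\hbar=k_B=1$.

## II. Single-Ion Properties

### A. Two spins 1/2

Take $z$ along the threefold axis. Each doublet consists of a state with $M_J\equiv1\pmod3$ and its image under time reversal Θ, where $\Theta^2=+1$. Let $|0\rangle$ and $|1\rangle$ be the states with $M_J\equiv1$ at energies $0$ and $\Delta>0$, and write $|\bar k\rangle=\Theta|k\rangle$. Define

$$
m_g=\langle0|J^z|0\rangle,\quad m_e=-\langle1|J^z|1\rangle,\quad m_x=\langle0|J^z|1\rangle,\quad t=\langle\bar1|J^+|0\rangle .
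$$

Multiplying $|k\rangle$ by $e^{i\alpha_k}$ multiplies $m_x$ by $e^{i(\alpha_1-\alpha_0)}$ and $t$ by $e^{i(\alpha_1+\alpha_0)}$. We may therefore take both to be nonnegative. Put $\bar m=(m_g+m_e)/2$ and $m_0=(m_e-m_g)/2$. From now on, $\mathbf J$ is projected onto the four states.

**Theorem 1.** *There are two commuting sets of Pauli matrices, $\boldsymbol\eta$ and $\boldsymbol\sigma$, such that*

$$
J^x=\tfrac t2\eta^x,\qquad J^y=\tfrac t2\eta^y,\qquad J^z=\bar m\,\sigma^z+m_x\sigma^x+m_0\eta^z,\qquad H_{\rm cf}=\tfrac\Delta2(1+\eta^z\sigma^z). \tag{2.1}
$$

*Proof.* The operator $J^+$ raises $M_J$ by one, so its only matrix elements are $T_{kl}=\langle\bar k|J^+|l\rangle$. Using $\Theta J^+\Theta^{-1}=-J^-$ and $\Theta^2=1$,

$$
T_{kl}=\langle\Theta J^+l\,|\,\Theta^2k\rangle=-\langle J^-\bar l\,|\,k\rangle=-T_{lk}.
$$

Hence $T_{10}=-T_{01}=t$ and $T_{00}=T_{11}=0$. The diagonal case is the familiar vanishing of $g_\perp$ [7].

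Label the states $|\eta^z,\sigma^z\rangle$ by

$$
|{\downarrow},+\rangle=|0\rangle,\quad|{\downarrow},-\rangle=|1\rangle,\quad|{\uparrow},+\rangle=|\bar1\rangle,\quad|{\uparrow},-\rangle=-|\bar0\rangle .
$$

Then $J^+|{\downarrow},\pm\rangle=t|{\uparrow},\pm\rangle$, which gives $J^x$ and $J^y$. The operator $J^z$ preserves $\eta^z$, and $\langle\bar k|J^z|\bar l\rangle=-\langle k|J^z|l\rangle$. Its two blocks are therefore $\bar m\sigma^z+m_x\sigma^x\mp m_0$. The ground doublet has $\eta^z\sigma^z=-1$. ∎

Define $m$ and θ by $\bar m=m\cos\theta$ and $m_x=m\sin\theta$. Introduce the rotated Pauli matrices

$$
s=\sigma^z\cos\theta+\sigma^x\sin\theta,\qquad s^\perp=\sigma^x\cos\theta-\sigma^z\sin\theta .
$$

Equation (2.1) becomes

$$
J^z=m\,s+m_0\eta^z,\qquad H_{\rm cf}=\tfrac\Delta2(1+\cos\theta\,\eta^zs)-\Gamma\,\eta^zs^\perp,\qquad \Gamma=\tfrac\Delta2\sin\theta . \tag{2.2}
$$

For $m>|m_0|$, the operator $s$ is the sign of $J^z$. The central observation is this:

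> *For any trigonal crystal field, the Ising variable $s$ commutes with all three components of $\mathbf J$. Only the single-ion term Γ can reverse it.*

For $t,m\ne0$ this variable is unique. An operator commuting with $J^x$ and $J^y$ acts on $\boldsymbol\sigma$ alone, and if it also commutes with $J^z$ it is a function of $s$.

### B. Parameters for Tb³⁺

The first row below uses the three listed ${}^7F_6$ components of lines (c) in Table 2 of Ref. [2], after normalization. The other rows use the matrix elements quoted in Ref. [6].

| Crystal field | $m_g$ | $m_e$ | $m_x$ | $t$ | $m$ | $m_0$ | θ (rad) |
|---|---|---|---|---|---|---|---|
| Gingras *et al.* [2] | 3.8 | 4.6 | 1.2 | 4.7 | 4.3 | 0.4 | 0.28 |
| Mirebeau *et al.* [10] | 3.4 | 4.3 | 2.0 | 4.65 | 4.34 | 0.45 | 0.48 |
| Bertin *et al.* [11] | 3.21 | 4.05 | 2.37 | 4.72 | 4.34 | 0.42 | 0.58 |

The parameters $m$, $m_0$ and $t$ depend only on the four-dimensional subspace, and the three fits agree on them. The fits differ essentially in θ alone.

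The ground-doublet moment is $\tfrac32(m\cos\theta-m_0)\mu_B$. With the tabulated $m$ and $m_0$, it would be 5.9 μ_B at θ = 0, whereas the measured 5.1 μ_B [2] corresponds to θ ≈ 0.5. The size of the moment is thus a measure of the tunneling term Γ. The statement in Ref. [2] that $J^z$ does not connect the doublets describes the limit θ = 0.

## III. Interacting Ions

Consider any finite set of ions with

$$
H=\sum_iH_{{\rm cf},i}+\sum_{i<j}\mathbf J_i\cdot\mathsf K_{ij}\,\mathbf J_j-\sum_i\mathbf b_i\cdot\mathbf J_i . \tag{3.1}
$$

The real tensors $\mathsf K_{ij}$ and fields $\mathbf b_i$ are arbitrary. Anisotropic exchange, untruncated dipolar interactions and bond disorder are all allowed.

**Theorem 2.** *The following hold for every choice of $\mathsf K_{ij}$ and $\mathbf b_i$.*

*(a) If θ = 0, every $s_i$ commutes with $H$. The partition function is then a sum of positive weights over classical Ising configurations.*

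*(b) In any stationary state, the normalized spectral function of $\langle s_i(\tau)s_i\rangle$ has second moment*

$$
\langle\omega^2\rangle=\Delta^2\sin^2\theta . \tag{3.2}
$$

*(c) Let $S$ be a set of $n$ sites. The block of $e^{-iH\tau}$ that reverses every $s_i$ in $S$ has norm at most $\sinh^n(\Gamma|\tau|)$. If an operator $O$ anticommutes with every $s_i$ in $S$, its thermal average obeys*

$$
|\langle O\rangle|\le\|O\|\,\sinh^n(\Gamma/T).
$$

*(d) At every order of degenerate perturbation theory in $1/\Delta$, a matrix element that reverses $n$ ground-doublet moments contains the factor $m_x^{\,n}$.*

The proof is in Appendix A.

Part (a) extends the classical description of Ref. [2] to any coupling strength when θ = 0. The ions still have transverse moments and quantum dynamics, but both reside in $\boldsymbol\eta$. The structure resembles the Falicov–Kimball model [12], where static variables couple to quantum ones.

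Parts (b) and (c) hold for the actual θ, with no dependence on the interactions or the system size. Interactions can redistribute the spectral weight of $s_i$, but cannot change its root-mean-square frequency.

The lowest-order case of (d) is visible in earlier work. Reference [4] notes that the spin-flip terms require the subleading components of the wavefunctions. In Eqs. (43)–(45) of Ref. [6], single flips are linear in $m_x$ and pair flips are quadratic. Part (d) shows that no higher-order process escapes this rule. In particular, the hexagon resonance of quantum spin ice carries $m_x^6$ at every order.

## IV. Ground States on the Pyrochlore Lattice

### A. Model

We use a periodic lattice of $\ell^3$ primitive cells, with $\ell\ge2$ and $N=4\ell^3$ ions. The four local axes obey $\mathbf z_a\cdot\mathbf z_b=-1/3$ for $a\neq b$. For a bond from site $i$ on sublattice $a$ to site $j$ on sublattice $b$, define

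$$
\mathbf e_{ij}=\mathbf e_{ab}=(3\mathbf z_b+\mathbf z_a)/\sqrt8,\qquad \mathbf f_{ij}=\mathbf z_a\times\mathbf e_{ab}.
$$

For fixed $a$, the three $\mathbf e_{ab}$ are unit vectors at 120° in the plane normal to $\mathbf z_a$.

Symmetry allows four nearest-neighbor couplings [13]. Writing $J_i^e=\mathbf e_{ij}\cdot\mathbf J_i$ and $J_j^e=\mathbf e_{ji}\cdot\mathbf J_j$, and likewise for $f$, the bond energy is

$$
K_{zz}J_i^zJ_j^z+K_{ze}(J_i^zJ_j^e+J_i^eJ_j^z)+K_{ee}J_i^eJ_j^e+K_{f\!f}J_i^fJ_j^f .
$$

We call an ion *ideal* if $\theta=m_0=0$. Let $\boldsymbol\eta_i$ now denote the transverse vector $(\eta_i^x,\eta_i^y)$. For ideal ions,

$$
H=-I\sum_{\langle ij\rangle}s_is_j+\sum_i\Big[\tfrac\Delta2(1+s_i\eta_i^z)+g\,\mathbf h_i\cdot\boldsymbol\eta_i\Big]+\sum_{\langle ij\rangle}\big(L_e\eta_i^e\eta_j^e+L_f\eta_i^f\eta_j^f\big), \tag{4.1}
$$

where

$$
I=-m^2K_{zz},\quad g=\tfrac12mtK_{ze},\quad L_e=\tfrac14t^2K_{ee},\quad L_f=\tfrac14t^2K_{f\!f},\quad \mathbf h_i=\sum_{j\sim i}s_j\mathbf e_{ij}.
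$$

The Ising model of Ref. [2] keeps only the first term, with $I>0$.

Split $\mathbf h_i=\mathbf h_i'+\mathbf h_i''$ into the contributions of the two tetrahedra containing $i$. Each contribution vanishes if its three spins are equal, and has length 2 otherwise. Let $Q_\nu$ be the sum of the four $s_i$ on tetrahedron ν. Checking the cases $|Q_\nu|=0,2,4$ gives

$$
\sum_{\langle ij\rangle\subset\nu}s_is_j=\tfrac12Q_\nu^2-2,\qquad \#\{i\in\nu:\ \nu\text{ exerts a nonzero field on }i\}=4-\tfrac14Q_\nu^2 . \tag{4.2}
$$

### B. Exact solution

Set $L_e=L_f=0$. At fixed $s$, each $\boldsymbol\eta_i$ is an independent spin in a field. All $4^N$ eigenvalues are therefore

$$
E(s)+\sum_in_i\sqrt{\Delta^2+4g^2|\mathbf h_i|^2},\qquad n_i\in\{0,1\}, \tag{4.3}
$$

with

$$
E(s)=-I\sum_{\langle ij\rangle}s_is_j-\sum_iF(|\mathbf h_i|),\qquad F(h)=\sqrt{\Delta^2/4+g^2h^2}-\Delta/2 .
$$

This sums the virtual excitations to all orders in $g/\Delta$. Since $|\mathbf h_i|^2\in\{0,4,12,16\}$, the crystal-field excitation splits into four lines. Summing over the $n_i$ gives an explicit classical Ising model at every temperature.

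**Theorem 3.** *Let $g\ne0$ and*

$$
I_c=\tfrac14F(4)=\tfrac18\left(\sqrt{\Delta^2+64g^2}-\Delta\right). \tag{4.4}
$$

*(a) For $I>I_c$, the ground states are the two all-in/all-out states.*

*(b) For $I<I_c$, they are the six $\mathbf q=0$ two-in/two-out states, with canted moments.*

*(c) For $I=I_c$, there are exactly $2^{\ell+3}$ ground states. Besides the six ice states, they are obtained by making one sublattice uniform and giving an arbitrary uniform sign to each kagome plane formed by the other three.*

The proof, given in Appendix B, rests on the identity

$$
E(s)=N(I-4I_c)+\tfrac12(I_c-I)\sum_\nu Q_\nu^2+\sum_id_i, \tag{4.5}
$$

where $d_i\ge0$, with equality only if $\mathbf h_i'=\mathbf h_i''$.

For $|g|\ll\Delta$, Eq. (4.4) reduces to $I_c\simeq4g^2/\Delta$. This is the second-order mechanism identified in Refs. [4,5]. For $|g|\gg\Delta$ it gives $I_c\simeq|g|$. At $g=0$, every $I\le0$ has an extensive ground-state entropy. Theorem 3 shows that any $g\neq0$ removes this entropy for all $I$, including at the phase boundary.

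**Corollary.** *Fix $\Delta>0$, $g\ne0$ and $I\ne I_c$. Let θ, $m_0$, $L_e$ and $L_f$ be sufficiently small, and allow any further sufficiently weak finite-range interaction that respects crystal symmetry and time reversal. Then at low positive temperature there are at least two Néel-ordered Gibbs states if $I>I_c$, and at least six ice-ordered Gibbs states if $I<I_c$.*

No smallness of $g/\Delta$ is required. The proof is also in Appendix B.

### C. All four couplings

The couplings $L_e$ and $L_f$ are comparable to $g$ in Tb₂Ti₂O₇, so we also need an explicit estimate. Define

$$
\lambda_1=\tfrac12(L_e-3L_f),\quad\lambda_2=\tfrac12(L_f-3L_e),\quad\lambda_3=\tfrac32(L_e+L_f),
$$

$$
w=\tfrac\Delta2+2\min_k\lambda_k,\qquad\Lambda=2\max_k|\lambda_k| .
$$

Assume $w\ge\Lambda$, and put

$$
G=\max_{|c|\le1}\Big[4gc-\lambda_1c^2-\tfrac\Delta2\big(1-\sqrt{1-c^2}\big)\Big],\qquad\delta=\frac{3(L_e^2+L_f^2)}{w+\sqrt{w^2-\Lambda^2}} . \tag{4.6}
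$$

Let γ be the maximizing value of $c$, and let $E(s)$ be the lowest eigenvalue of (4.1) at fixed $s$.

**Theorem 4.** *For every configuration $s$,*

$$
E(s)\ge N(I-G-\delta)+\tfrac18(G-4I)\sum_\nu Q_\nu^2+\frac{w\gamma^2}{32}\sum_i|\mathbf h_i'-\mathbf h_i''|^2 . \tag{4.7}
$$

*The ground-state energy obeys*

$$
\min(-3I,\,I-G)-\delta\ \le\ E_0/N\ \le\ \min(-3I,\,I-G). \tag{4.8}
$$

*In particular, the Néel sectors lie at least $N(G-4I-\delta)$ above the ground state.*

The proof is in Appendix C. At $L_e=L_f=0$ one has $G=4I_c$ and $\delta=0$, so (4.8) is then exact.

For isotropic exchange $\mathcal J$ and nearest-neighbor dipolar coupling $\mathcal D$, projection on the bond axes gives

$$
K_{zz}=\tfrac13(5\mathcal D-\mathcal J),\quad K_{ze}=\tfrac{\sqrt2}3(2\mathcal J-\mathcal D),\quad K_{ee}=\tfrac13(\mathcal J+4\mathcal D),\quad K_{f\!f}=-(\mathcal J+\mathcal D).
$$

Take $\mathcal J=0.167$ K and $\mathcal D=0.0315$ K [4]. For the ideal ion take Δ = 18 K, $t=4.7$ and $m=3.4$, which corresponds to 5.1 μ_B. In kelvin,

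$$
I=0.0366,\quad g=1.139,\quad L_e=0.539,\quad L_f=-1.096,\quad\lambda_1=1.914,\quad w=6.29,\quad\Lambda=3.83 .
$$

Thus $\delta<0.40$ K, and the trial value $c=1/3$ gives $G>0.79$ K. Although $I>0$, the Néel sectors lie **at least 0.24 K per ion** above the ground state. This bound includes all quantum fluctuations of (4.1) and holds for every lattice size.

## V. Discussion

The results give the following picture.

- The variable that stays Ising-like under interactions is the sign of $J^z$ in the space of both doublets.
- Transverse moments do not by themselves imply tunneling between Ising configurations. Canting and the shift of the Néel boundary occur already at θ = 0, where tunneling is absent.
- Any quantum spin ice generated by bilinear interactions within the two doublets depends on $m_x$. This is the matrix element on which the crystal-field fits disagree most.
- In the solvable limit, virtual excitations move the Néel boundary but leave no ground-state entropy per ion at any coupling.

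The antisymmetry argument of Theorem 1 applies to every time-odd multipole that changes $M_J$ by $\pm1$ modulo 3. All such multipoles are linear in $\eta^x$ and $\eta^y$, and so conserve $s$. It does not apply to quadrupoles. Quadrupolar and magnetoelastic couplings [9,14] can therefore reverse the Ising variable even at θ = 0.

These results do not explain why Tb₂Ti₂O₇ fails to order. Theorems 1 and 2 apply to its actual wavefunctions and interactions, but they omit the higher crystal-field levels, which begin near 10 meV [15]. Theorems 3 and 4 concern ideal ions with nearest-neighbor interactions. The range of validity of the Corollary is not explicit, and we do not claim that it reaches θ ≈ 0.5. The ground state at that angle, with untruncated dipolar interactions, remains open.

## VI. Conclusion

The Ising character of Tb³⁺ has an exact form in the interacting two-doublet model. A local Ising variable commutes with all bilinear magnetic interactions, and one crystal-field angle controls its reversal at any coupling strength. This structure gives interaction-independent sum rules and bounds. It also gives an exactly solvable lattice limit, in which the competition between Néel order and ordered ice is settled to all orders in the virtual crystal-field excitations.

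## Appendix A: Proof of Theorem 2

By Eq. (2.2),

$$
H=H_0-\Gamma\sum_iX_i,\qquad X_i=\eta_i^zs_i^\perp ,
$$

where $H_0$ commutes with every $s_i$. The operator $X_i$ is unitary, anticommutes with $s_i$, and commutes with all other $s_j$.

**(a)** If θ = 0 then Γ = 0. Thus $H$ is block diagonal in $s$, and each block has a positive partition function.

**(b)** Write the state as a mixture of eigenstates $|k\rangle$ with probabilities $p_k$. The spectral function has weight $p_k|\langle l|s_i|k\rangle|^2$ at $\omega=E_l-E_k$. Its total weight is $\langle s_i^2\rangle=1$, and its second moment is $\langle[H,s_i]^\dagger[H,s_i]\rangle$. Since $[H,s_i]=-2\Gamma X_is_i$ is $2\Gamma$ times a unitary, the second moment equals $4\Gamma^2$.

**(c)** Write $H=H_S-\Gamma\sum_{i\in S}X_i$. Then $H_S$ commutes with $s_i$ for every $i\in S$. Expand $e^{-iH\tau}$ in the Dyson series about $H_S$.

The terms containing each $X_i$ exactly $r_i$ times have total norm at most $\prod_{i\in S}(\Gamma|\tau|)^{r_i}/r_i!$. They reverse every spin in $S$ only if all the $r_i$ are odd. Summing over odd $r_i$ gives the first bound.

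Apply the same expansion to $\operatorname{Tr}(Oe^{-H/T})$. Conjugation by $s_i$ shows that terms with an even $r_i$ vanish. Hölder's inequality for traces bounds each remaining integrand by $\|O\|Z_S$, where $Z_S=\operatorname{Tr}e^{-H_S/T}$. Hence

$$
|\operatorname{Tr}(Oe^{-H/T})|\le\|O\|\,Z_S\sinh^n(\Gamma/T).
$$

Each $X_i$ with $i\in S$ has zero mean in the Gibbs state of $H_S$. The Peierls–Bogoliubov inequality therefore gives $Z_S\le\operatorname{Tr}e^{-H/T}$, which proves the second bound.

**(d)** Use Eq. (2.1). On the ground doublet, $\sigma_i^z$ labels the two Ising states. It commutes with $H_{\rm cf}$, and hence with all unperturbed projectors and resolvents. The only part of $\mathbf J_i$ that changes it is $m_x\sigma_i^x$. Each reversed site therefore supplies at least one factor $m_x$. ∎

## Appendix B: Ground States and Their Stability

### 1. The energy identity

Define

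$$
d_i=\tfrac12F(2|\mathbf h_i'|)+\tfrac12F(2|\mathbf h_i''|)-F(|\mathbf h_i'+\mathbf h_i''|).
$$

For $\Delta>0$ and $g\ne0$, the function $\mathbf h\mapsto F(|\mathbf h|)$ is strictly convex. Thus $d_i\ge0$, with equality exactly when $\mathbf h_i'=\mathbf h_i''$.

Each $F(2|\mathbf h_i'|)$ or $F(2|\mathbf h_i''|)$ equals $0$ or $F(4)$. By Eq. (4.2),

$$
\sum_iF(|\mathbf h_i|)=\tfrac12F(4)\sum_\nu\big(4-\tfrac14Q_\nu^2\big)-\sum_id_i .
$$

Adding the Ising energy and using that there are $N/2$ tetrahedra gives Eq. (4.5).

### 2. Proof of Theorem 3

The only linear relation among the three $\mathbf e_{ab}$ is that their sum vanishes. Compare the two triples of neighbors of site $i$, sublattice by sublattice. Then $d_i=0$ if and only if the triples are equal, or both are uniform with opposite signs. We obtain the following rule:

> If $d_i=0$ and one triple at $i$ is not uniform, the two tetrahedra at $i$ have identical configurations.

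Every $\mathbf q=0$ configuration has all $d_i=0$. The two variable terms in (4.5) can therefore be minimized simultaneously.

For $I>I_c$, every tetrahedron must have $|Q_\nu|=4$. Connectivity leaves the two Néel states.

For $I<I_c$, every tetrahedron must have $Q_\nu=0$. Every triple is then nonuniform, so the rule makes all tetrahedra identical. This leaves six states.

For $I=I_c$, the only condition is that all $d_i$ vanish. If one tetrahedron is two-in/two-out, the rule again propagates it through the lattice. If all have $|Q_\nu|=4$, the state is a Néel state.

In the remaining case, some tetrahedron has three equal spins and one minority spin, on sublattice $a$. The rule propagates it through its three majority sites. It thus fills a slab, consisting of all tetrahedra based on one kagome plane normal to $\mathbf z_a$.

Slabs of different orientations share a tetrahedron, so all minority spins lie on the same sublattice $a$. Each of the $\ell$ slabs normal to $\mathbf z_a$ then either repeats one three-to-one configuration or has all its spins equal. In both cases its kagome plane is uniform, and so are its spins on sublattice $a$. Adjacent slabs share such spins, so sublattice $a$ is uniform throughout the lattice.

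Conversely, every such stacking has all $d_i=0$. Counting the ice states, the Néel states and the other stackings gives

$$
6+2+4\cdot2\,(2^\ell-1)=2^{\ell+3}.\qquad∎
$$

### 3. Proof of the Corollary

We use quantum Pirogov–Sinai theory [16,17] in the following form. Let $H^{(0)}$ be a translation-invariant, finite-range Hamiltonian on $\mathbb Z^3$, with finitely many states per cell, that is diagonal in a product basis. Suppose it has finitely many periodic ground configurations and satisfies the Peierls condition. Add a sufficiently weak translation-invariant, finite-range quantum perturbation. Then, at sufficiently low temperature, there is a Gibbs state in which one of the ground configurations occurs locally with probability greater than 1/2.

Let $U_i$ rotate the spin $\boldsymbol\eta_i$ so that its field $(g\mathbf h_i,\Delta s_i/2)$ points along $z$. The rotation depends only on $s_i$ and the six neighboring $s_j$. The $U_i$ commute with each other and with every $s_j$. Conjugation by $\prod_iU_i$ therefore enlarges the support of a local operator by at most one shell of neighbors.

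This conjugation turns the solvable Hamiltonian into the classical Hamiltonian (4.3). By (4.5), its energy above the minimum is a sum of nonnegative local terms, each taking finitely many values. For $I\ne I_c$, wherever these terms vanish the configuration agrees locally with one of the two or six ground states. This is the Peierls condition.

All the perturbations listed in the Corollary remain weak and of finite range after conjugation. Taking primitive cells as the sites of $\mathbb Z^3$, the quoted theorem gives one ordered Gibbs state. Time reversal and the threefold rotations act transitively on the relevant ground configurations, and so give the others. These states are distinct, because each assigns probability greater than 1/2 to a different configuration of a tetrahedron. ∎

## Appendix C: Proof of Theorem 4

### 1. The transverse coupling matrix

Write the last sum in (4.1) as $\frac12\boldsymbol\eta\mathsf L\boldsymbol\eta$. Here $\mathsf L=\sum_\nu\mathsf L_\nu$, and $\mathsf L_\nu$ is a real symmetric $8\times8$ matrix acting on tetrahedron ν.

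Let $\mathsf P_a$ project onto the plane normal to $\mathbf z_a$. From $\sum_b\mathbf z_b=0$ and $\sum_b\mathbf z_b\mathbf z_b^{\mathsf T}=\frac43\mathbb 1$ one finds

$$
\sum_{b\ne a}\mathbf e_{ab}\mathbf e_{ba}^{\mathsf T}=\tfrac12\mathsf P_a,\qquad\sum_{b\ne a}\mathbf f_{ab}\mathbf f_{ba}^{\mathsf T}=-\tfrac32\mathsf P_a .
$$

For any vector $\mathbf v$, the pattern $(\mathsf P_a\mathbf v)_a$ is therefore an eigenvector of $\mathsf L_\nu$ with eigenvalue $\lambda_1$.

Rotating each vector by 90° about its own axis exchanges $L_e$ and $L_f$. This gives three further eigenvectors, with eigenvalue $\lambda_2$. The remaining two form the irreducible representation $E$ of the tetrahedral group. Their eigenvalue is $\lambda_3$, because $\operatorname{tr}\mathsf L_\nu=0$.

Each site belongs to two tetrahedra and six bonds, so

$$
\mathsf L\ge2\min_k\lambda_k,\qquad\|\mathsf L\|\le\Lambda,\qquad\operatorname{tr}\mathsf L^2=6N(L_e^2+L_f^2). \tag{C1}
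$$

The field that ν exerts on its site $a$ is

$$
\mathbf h_a^\nu=\tfrac3{\sqrt8}\,\mathsf P_a\sum_bs_b\mathbf z_b .
$$

Thus the field pattern $\mathbf h^\nu$ always lies in the $\lambda_1$ eigenspace.

### 2. Product states

We reduce the product-state problem to single tetrahedra, as is done for classical pyrochlore magnets [18]. Fix $s$ and consider a product state with transverse expectation values $\mathbf c_i$, where $|\mathbf c_i|\le1$. After optimizing the $\langle\eta_i^z\rangle$, its energy is $-I\sum s_is_j+\sum_\nu\phi_\nu$, with

$$
\phi_\nu=\sum_{i\in\nu}\Big[g\,\mathbf h_i^\nu\cdot\mathbf c_i+\tfrac\Delta4\big(1-\sqrt{1-|\mathbf c_i|^2}\big)\Big]+\tfrac12\mathbf c\,\mathsf L_\nu\mathbf c .
$$

The Hessian of $\phi_\nu$ is at least $\Delta/4+\min_k\lambda_k=w/2>0$.

Evaluate the gradient at $\mathbf c_i=-\frac\gamma2\mathbf h_i^\nu$. Since $|\mathbf h_i^\nu|\in\{0,2\}$ and $\mathsf L_\nu\mathbf h^\nu=\lambda_1\mathbf h^\nu$, the gradient at site $i$ is

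$$
\mathbf h_i^\nu\left[g-\frac{\lambda_1\gamma}2-\frac{\Delta\gamma}{8\sqrt{1-\gamma^2}}\right].
$$

It vanishes by the definition of γ. At this point each site with nonzero field contributes $-G/2$ to $\phi_\nu$. Strong convexity then gives

$$
\phi_\nu\ge-\tfrac G2\big(4-\tfrac14Q_\nu^2\big)+\tfrac w4\sum_{i\in\nu}\big|\mathbf c_i+\tfrac\gamma2\mathbf h_i^\nu\big|^2 .
$$

Sum over ν and apply $|\mathbf x|^2+|\mathbf y|^2\ge\frac12|\mathbf x-\mathbf y|^2$ at each site. The lowest product-state energy satisfies

$$
E_{\rm cl}(s)\ge N(I-G)+\tfrac18(G-4I)\sum_\nu Q_\nu^2+\frac{w\gamma^2}{32}\sum_i|\mathbf h_i'-\mathbf h_i''|^2 . \tag{C2}
$$

Equality holds whenever $\mathbf h_i'=\mathbf h_i''$ at every site. The Néel and $\mathbf q=0$ ice configurations thus give the variational upper bound in (4.8).

### 3. Quantum fluctuations

It remains to show that $E(s)\ge E_{\rm cl}(s)-N\delta$.

Let $\mathbf c$ minimize the product-state energy. It has $|\mathbf c_i|<1$, because the derivative of the square root diverges at the boundary. Let $|0_i\rangle$ be the corresponding spin state and $|1_i\rangle$ the state orthogonal to it. Put $n_i=|1_i\rangle\langle1_i|$ and $\boldsymbol\xi_i=\boldsymbol\eta_i-\mathbf c_i$.

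Stationarity means that each spin is antiparallel to its mean field, whose $z$ component has magnitude $\Delta/2$. Hence, exactly,

$$
H=E_{\rm cl}(s)+\sum_i\frac{\Delta}{\sqrt{1-|\mathbf c_i|^2}}\,n_i+\tfrac12\boldsymbol\xi\mathsf L\boldsymbol\xi . \tag{C3}
$$

For a transverse unit vector $\mathbf u$, write $\mathbf u\cdot\boldsymbol\xi_i=B+B^\dagger$, with

$$
B=\langle0_i|\mathbf u\cdot\boldsymbol\eta_i|1_i\rangle\;|0_i\rangle\langle1_i|-(\mathbf u\cdot\mathbf c_i)\,n_i .
$$

This operator is linear in $\mathbf u$. Since $(\mathbf u\cdot\boldsymbol\eta_i)^2=1$, it obeys $B^\dagger B=n_i$ and $BB^\dagger\le1$.

Collect the two components at every site into a vector $\mathbf B$, so that $\mathbf B^\dagger\mathbf B=2\sum_in_i$. The matrix $\mathsf L$ has no on-site blocks, and operators on different sites commute. Equations (C1) and (C3) therefore give

$$
H-E_{\rm cl}(s)\ge w\,\mathbf B^\dagger\mathbf B+\tfrac12\big(\mathbf B\mathsf L\mathbf B+\mathbf B^\dagger\mathsf L\mathbf B^\dagger\big). \tag{C4}
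$$

We complete the square, as in rigorous versions of Bogoliubov theory [19]. For $\kappa>0$, positivity of $(\mathbf B+\kappa\mathsf L\mathbf B^\dagger)^\dagger(\mathbf B+\kappa\mathsf L\mathbf B^\dagger)$ gives

$$
\mathbf B\mathsf L\mathbf B+\mathbf B^\dagger\mathsf L\mathbf B^\dagger\ge-\kappa^{-1}\mathbf B^\dagger\mathbf B-\kappa\,\mathbf B\mathsf L^2\mathbf B^\dagger .
$$

In the last term, factors on different sites can be interchanged. Each on-site block of $\mathsf L^2$ is a positive $2\times2$ matrix. Diagonalizing it and using $BB^\dagger\le1$ bounds its contribution by its trace. The on-site terms of $\mathbf B^\dagger\mathsf L^2\mathbf B$ are nonnegative, so

$$
\mathbf B\mathsf L^2\mathbf B^\dagger\le\mathbf B^\dagger\mathsf L^2\mathbf B+\operatorname{tr}\mathsf L^2\le\Lambda^2\,\mathbf B^\dagger\mathbf B+\operatorname{tr}\mathsf L^2 .
$$

Choose $\kappa=1/(w+\sqrt{w^2-\Lambda^2})$, for which $\kappa^{-1}+\kappa\Lambda^2=2w$. The terms in $\mathbf B^\dagger\mathbf B$ then cancel in (C4), leaving

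$$
H-E_{\rm cl}(s)\ge-\tfrac\kappa2\operatorname{tr}\mathsf L^2=-N\delta .
$$

Together with (C2), this proves (4.7). The lower bound in (4.8) follows from $0\le Q_\nu^2\le16$. In a Néel sector, (4.7) gives $E(s)\ge-N(3I+\delta)$. Comparison with $E_0\le N(I-G)$ proves the last assertion. ∎
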